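\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\Prob{\mathbf{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cP{\mathcal{P}}
\def\ord{\operatorname{ord}}
\def\hgt{\operatorname{ht}}

\begin{document}
\title[Hilbert cubes avoiding primitive roots]{Hilbert cubes avoiding the primitive roots of $\F_p$: below the exponent $1/8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
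Let $F(p)$ be the largest dimension of a Hilbert cube in $\F_p$ with no primitive root. Alsetri and Shao proved that $F(p) \ll_{\eps} p^{1/8+\eps}$, which is the limit set by the Burgess estimate. We show that $F(p) \leq p^{1/12+\eps}$ for a positive proportion of the primes. For almost all primes, the same bound holds for cubes lying in a coset of any proper multiplicative subgroup. For every prime, we show that a cube of dimension at least $p^{1/8+\eps}$ contains the expected number of primitive roots, with a power-saving error term.
\end{abstract}

\maketitle

\section{Introduction}

A subset of the prime field $\F_p$ with a lot of additive structure is expected to look random from the multiplicative point of view. This paper tests that expectation by looking for primitive roots in sets of subset sums.

\begin{definition}[Hilbert cubes]
Given $a_0 \in \F_p$ and distinct elements $a_1,\cdots,a_d \in \F_p$, the set
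$$ \mathcal{H}(a_0;a_1,\cdots,a_d) := a_0 + \{0,a_1\} + \cdots + \{0,a_d\} $$
is called a Hilbert cube of dimension $d$.
\end{definition}

Let $F(p)$ denote the largest dimension of a Hilbert cube in $\F_p$ that contains no primitive root. Our bound for $F(p)$ depends on the factorization of $p-1$. For an odd prime $p$, let $\theta(p) \geq 0$ be the unique solution of
$$ \sum_{\substack{\ell \mid p-1 \\ \ell \text{ prime}}} \ell^{-\theta(p)} = 1. $$

\begin{theorem}\label{thm:main}
For any $\eps > 0$ there exists $c > 0$ such that
$$ F(p) \leq p^{1/12 + \theta(p)/6 + \eps} $$
for all but $O_{\eps}(P^{1-c})$ primes $p \leq P$. Moreover, for any $\eps > 0$, the primes satisfying
$$ F(p) \leq p^{1/12+\eps} $$
have positive lower density in the set of all primes.
\end{theorem}

The best previous bound is $F(p) \ll_{\eps} p^{1/8+\eps}$, proved for all primes by Alsetri and Shao~\cite{AS} after earlier work in~\cite{HS99,DES13,DES17}. The cube $\mathcal{H}(a_0;1,2,\cdots,d)$ is an interval of length about $d^2/2$ in an arbitrary position, so the exponent $1/8$ corresponds to the Burgess bound $p^{1/4+o(1)}$ for gaps between primitive roots~\cite{Bur62}. Theorem~\ref{thm:main} reduces all of these gaps to $p^{1/6+\eps}$ for a positive proportion of the primes.

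The difficulty is that the position of the interval may depend on $p$. Zero-free regions for $L$-functions, such as the half-plane obtained in~\cite{QRH}, control initial intervals. The results of~\cite{KS,MSSX} for almost all primes concern the Legendre symbol on an interval prescribed in advance.

Theorem~\ref{thm:main} improves the exponent $1/8$ only when $\theta(p) < 1/4$, which fails for example when $p \equiv 1 \pmod 3$. We have not been able to lower the exponent of $F(p)$ for all primes, or for almost all primes. The factorization of $p-1$ enters only through a union bound over subgroups. For one subgroup at a time we have the following result.

\begin{theorem}\label{thm:coset}
For any $0 < \theta \leq 1/2$ and $\eps > 0$ there exists $c > 0$ such that all but $O_{\theta,\eps}(P^{1-c})$ primes $p \leq P$ have the following property. If $H \subset \F_p$ is a Hilbert cube of dimension $d \geq p^{1/12+\theta/6+\eps}$, and $C$ is a coset of a subgroup of $\F_p^{\times}$ of index $\ell \geq 2$, then
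$$ |H \cap C| \leq (\ell^{-\theta} + p^{-c})|H|. $$
\end{theorem}

This applies in particular to cubes of quadratic residues and to cubes of quadratic non-residues, for which~\cite{AS} also gives the exponent $1/8$.

\begin{corollary}\label{cor:coset}
For any $\eps > 0$ there exists $c > 0$ such that, for all but $O_{\eps}(P^{1-c})$ primes $p \leq P$, every Hilbert cube whose non-zero elements lie in one coset of a proper subgroup of $\F_p^{\times}$ has dimension at most $p^{1/12+\eps}$.
\end{corollary}

\begin{proof}
We may take $\eps \leq 1/2$. Apply Theorem~\ref{thm:coset} with $(\theta,\eps)$ replaced by $(\eps,\eps/2)$. A cube $H$ of dimension $d > p^{1/12+\eps}$ as in the statement would satisfy $|H|-1 \leq (2^{-\eps}+p^{-c})|H|$. This is false for large $p$, since $|H| \geq d$.
\end{proof}

To prove Theorem~\ref{thm:coset}, we first show that a Hilbert cube is almost invariant under a long arithmetic progression of shifts. As in~\cite{AS}, the progression comes from a theorem of Szemer\'{e}di and Vu. The Burgess shift then reduces the problem to counting the points in an intersection of many translates of a multiplicative subgroup; see Proposition~\ref{prop:cube}.

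The Weil bound controls such a count only down to $p^{1/2}$, and this is the source of the exponent $1/8$. We bound the count by about $p^{1/3}$ on average over $p$; see Proposition~\ref{prop:moment}. The proof uses Stepanov's method, which was applied to translates of subgroups in~\cite{HBK,ShV}. Here a single auxiliary polynomial is constructed over $\Z$ and used for all primes at once, and an arithmetic B\'{e}zout inequality limits the number of primes at which it can degenerate.

Heights in characteristic zero have been used before to prove statements for almost all primes; see for instance~\cite{BGKS}. The square-root barrier has also recently been broken for cliques in Paley graphs~\cite{Paley}, but we do not use that work. For other results on Hilbert cubes in multiplicatively defined sets, see~\cite{CMY,Shp}.

Our last result holds for every prime. It turns the theorem of Alsetri and Shao into an asymptotic formula, and also covers cubes of much smaller dimension when they have enough elements.

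\begin{theorem}\label{thm:asymp}
For any $\eps > 0$ there exists $c > 0$ with the following property. Let $p$ be any prime, and let $H \subset \F_p$ be a Hilbert cube of dimension $d \geq p^{\eps}$ with $\max(d^4, d|H|) \geq p^{1/2+\eps}$. Then
$$ \sum_{u \in H} \chi(u) \ll_{\eps} p^{-c}|H| $$
for every non-trivial character $\chi \pmod p$, and the number of primitive roots in $H$ is
$$ \frac{\varphi(p-1)}{p-1}|H|\left(1 + O_{\eps}(p^{-c})\right). $$
\end{theorem}

\subsection*{Notation}

The statements $X \ll Y$, $Y \gg X$ and $X = O(Y)$ all mean that $|X|$ is at most a constant times $Y$. Subscripts list the parameters on which the constant may depend. For $\ell \mid p-1$, we write $G_{\ell}$ for the subgroup of $\F_p^{\times}$ of index $\ell$. Probability and expectation are denoted by $\Prob$ and $\EE$. Weil heights are absolute and logarithmic.

\section{Preliminaries}

\subsection{GAPs and sumsets}

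For $A \subset \F_p$, let $k^*A$ be the set of sums of $k$ distinct elements of $A$.

\begin{definition}
A proper generalized arithmetic progression (GAP) of rank $r$ is a set
$$ \{b_0 + n_1b_1 + \cdots + n_rb_r \colon 0 \leq n_i < N_i\} \subset \F_p $$
with exactly $N_1 \cdots N_r$ elements.
\end{definition}

We use the theorem of Szemer\'{e}di and Vu~\cite[Theorem 10.5]{SV} in the same form as~\cite{AS}.

\begin{theorem}\label{thm:SV}
For each positive integer $r$ there are $C,c > 0$ with the following property. If $A \subset \F_p$, $1 \leq k \leq |A|/2$ and $k^{r+1}|A| \geq Cp$, then either $k^*A = \F_p$, or $k^*A$ contains a proper GAP of some rank $1 \leq r' \leq r$ with at least $ck^{r'}|A|$ elements.
\end{theorem}

We also need the submultiplicativity inequality of Gyarmati, Matolcsi and Ruzsa~\cite{GMR}.

\begin{theorem}\label{thm:GMR}
Let $A_1,\cdots,A_d$ be finite non-empty subsets of an abelian group, where $d \geq 2$. Let $S = A_1+\cdots+A_d$, and let $S_i$ be the same sumset with $A_i$ omitted. Then $|S|^{d-1} \leq |S_1| \cdots |S_d|$.
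\end{theorem}

\subsection{Character sums and Wronskians}

The following standard consequence of the Weil bound is the input to the Burgess method; see~\cite[Section 12.4]{IK}.

\begin{theorem}\label{thm:Weil}
If $\chi \pmod p$ is non-trivial and $r,J$ are positive integers with $J \leq p$, then
$$ \sum_{x \in \F_p} \Big|\sum_{j=1}^J \chi(x+j)\Big|^{2r} \ll_r J^rp + J^{2r}p^{1/2}. $$
\end{theorem}

The next proposition is a variant of the independence lemmas of Heath-Brown and Konyagin~\cite{HBK} and of Shkredov and Vyugin~\cite{ShV}. We give a proof because our polynomials may have degree larger than $p$. Recall that elements of a differential field are linearly independent over the constants if and only if their Wronskian is non-zero.

\begin{proposition}\label{prop:indep}
Let $p-1 = \ell t$, and let $c_1,\cdots,c_h \in \F_p^{\times}$ be distinct. Let $E \subset \{0,\cdots,\ell-1\}^h$ have $n$ elements, and let $D$ be a positive integer with $nD + hn^2 \leq t$. Then the polynomials
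$$ x^i \prod_{j=1}^h (1+c_jx)^{te_j} \qquad (0 \leq i < D,\ e \in E) $$
are linearly independent over $\F_p$.
\end{proposition}

\begin{proof}
The constants of $d/dx$ on $\F_p(x)$ form the field $K = \F_p(x^p)$. It suffices to show that, for any non-zero polynomials $A_e$ of degree less than $D$, the polynomials $A_e\prod_{j \leq h}(1+c_jx)^{te_j}$ with $e \in E$ are linearly independent over $K$. We use induction on $h$, the case $h=0$ being trivial.

Fix $0 \leq k < \ell$ such that $E_k = \{e \in E \colon e_h = k\}$ is non-empty, and put $r = |E_k|$. By the induction hypothesis, the polynomials
$$ g_e = A_e\prod_{j<h}(1+c_jx)^{te_j} \qquad (e \in E_k) $$
are independent over $K$, so their Wronskian $W$ is non-zero. The $m$th derivative of $g_e$ is $\prod_{j<h}(1+c_jx)^{te_j-m}$ times a polynomial of degree at most $D-1+mh$. Hence, at the point $\xi = -1/c_h$,
$$ \ord_{\xi} W \leq r(D-1) + hr^2/2. $$

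Let $g$ be a non-trivial $K$-linear combination of the $g_e$, and divide it by a coefficient of least order at $\xi$. This changes $\ord_{\xi} g$ by a multiple of $p$. All the coefficients are now regular at $\xi$, and one of them equals $1$. Replacing the corresponding $g_e$ by $g$ does not change $W$, and so
$$ 0 \leq \ord_{\xi} g \leq \ord_{\xi} W + r-1 < t. $$
Thus the order of $(1+c_hx)^{tk}g$ at $\xi$ lies in $[kt,(k+1)t)$ modulo $p$. These ranges are disjoint for different $k$, since $\ell t < p$. A sum of non-zero functions with distinct orders at $\xi$ is non-zero, which completes the induction.
\end{proof}

\subsection{Heights}

An integral closed subscheme $W \subset \PP^N_{\Z}$ is vertical if it lies in the fibre over a prime, and horizontal otherwise. We write $\deg W$ for its degree in that fibre in the first case, and for the degree of $W_{\Q}$ in the second. Let $\hgt(W)$ be the Faltings height of $W$ with respect to $\mathcal{O}(1)$ and the Fubini--Study metric, extended linearly to cycles. Parts (i) and (ii) below are basic properties of this height~\cite[Section 3]{BGS}. Part (iii) follows from Zhang's inequality for the essential minimum~\cite[Theorem 5.2]{Zhang}.

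\begin{theorem}\label{thm:height}
Let $W \subset \PP^N_{\Z}$ be an integral closed subscheme.
\begin{enumerate}
\item[(i)] We have $\hgt(W) \geq 0$. If $W$ lies over the prime $p$, then $\hgt(W) = \deg W \cdot \log p$.
\item[(ii)] If $W$ is horizontal, and $\lambda$ is a linear form over $\Z$ that does not vanish identically on $W$, then
$$ \hgt(W \cdot \operatorname{div}\lambda) \leq \hgt(W) + \deg W \cdot \log\|\lambda\|_2, $$
where $\|\lambda\|_2$ is the Euclidean norm of the coefficient vector.
\item[(iii)] If $W$ is horizontal, and the points of Weil height at most $\tau$ are Zariski dense in $W(\overline{\Q})$, then
$$ \hgt(W) \leq (\dim W_{\Q}+1)\deg W \cdot \left(\tau + \tfrac12\log(N+1)\right). $$
\end{enumerate}
\end{theorem}

We deduce that a system of linear equations on a variety can acquire a large new curve of solutions modulo only a few primes. The repeated intersection in the proof is familiar from zero estimates in Diophantine approximation; compare~\cite{Fal}.

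\begin{corollary}\label{cor:bezout}
Let $V \subset \PP^N_{\Q}$ be an irreducible variety of dimension $r$, with Zariski closure $\mathcal{V}$ in $\PP^N_{\Z}$. Let $\tau \geq \log(N+1)$, and suppose that the points of Weil height at most $\tau$ are Zariski dense in $V(\overline{\Q})$. Let $\mathcal{F}$ be a set of linear forms with integer coefficients of absolute value at most $e^{\tau}$. Let $\Phi$ be a form over $\Z$ that vanishes at every common zero of $\mathcal{F}$ in $V(\overline{\Q})$.

Suppose that for each prime $p$ in a set $\cP$ there is an irreducible curve $\Gamma_p \subset \mathcal{V}_{\overline{\F}_p}$ such that every form in $\mathcal{F}$ vanishes on $\Gamma_p$, the form $\Phi$ does not vanish identically on $\Gamma_p$, and the linear span of $\Gamma_p$ has dimension at least $\sigma$. Then
$$ (\sigma-r+1)\sum_{p \in \cP}\log p \leq 4(r+1)\tau\deg V. $$
\end{corollary}

\begin{proof}
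We define effective cycles $Z_0 = \mathcal{V}, Z_1, Z_2, \cdots$ as follows. Given $Z_i$, discard its vertical components, and also the horizontal components on which every form in $\mathcal{F}$ vanishes. For each remaining component $W$, choose $\lambda \in \mathcal{F}$ that does not vanish on $W$, and replace $W$ by $W \cdot \operatorname{div}\lambda$, keeping its multiplicity. The result is $Z_{i+1}$.

The generic fibre of each $Z_i$ has degree at most $\deg V$. The cycle $Z_{r+1}$ consists of closed points, so all of it is discarded. Since $\log\|\lambda\|_2 \leq 2\tau$ for $\lambda \in \mathcal{F}$, Theorem~\ref{thm:height} shows that the discarded components have total height at most
$$ \hgt(\mathcal{V}) + 2(r+1)\tau\deg V \leq 4(r+1)\tau\deg V. $$

Let $p \in \cP$. If $\Gamma_p$ lies in a component of $Z_i$ that is not discarded, then it lies in a component of $Z_{i+1}$. Hence $\Gamma_p$ lies in some discarded component $W$. The form $\Phi$ vanishes on every discarded horizontal component, so $W$ lies over $p$ and has dimension at most $r$. Let $W'$ be a geometric component of $W$ containing $\Gamma_p$. An irreducible projective variety has degree greater than its codimension in its linear span~\cite{EH}, and so
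$$ \hgt(W) \geq \deg W' \cdot \log p \geq (\sigma-r+1)\log p. $$
Different primes give different components, and all heights are non-negative. Summing over $p \in \cP$ completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:coset}}

There are two ingredients. The first replaces a Hilbert cube by a well spread family of short arithmetic progressions (Proposition~\ref{prop:cube}). The second shows that, for most primes, few points lie in many translates of a subgroup (Proposition~\ref{prop:moment}).

\begin{proposition}[Hilbert cubes are averages of short progressions]\label{prop:cube}
Let $\gamma > 0$, and let $p$ be sufficiently large in terms of $\gamma$. Let $H \subset \F_p$ be a Hilbert cube of dimension $d \geq p^{2\gamma}$. Then there is a random pair $(X,Y) \in \F_p \times \F_p^{\times}$ with the following properties.
\begin{enumerate}
\item[(i)] For every integer $j \geq 1$ and every function $g \colon \F_p \to \CC$ with $|g| \leq 1$,
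$$ \EE\, g(Y(X+j)) = \frac{1}{|H|}\sum_{u \in H} g(u) + O(jp^{-\gamma}\log p). $$
\item[(ii)] For every set $\cX \subset \F_p$,
$$ \Prob(X \in \cX)^2 \ll_{\gamma} |\cX|\left(\frac1p + \frac{p^{5\gamma}}{\max(d^4,d|H|)}\right). $$
\end{enumerate}
\end{proposition}

\begin{proof}
If $H = \F_p$, take $X$ uniform and $Y=1$. Assume from now on that $H = \mathcal{H}(a_0;a_1,\cdots,a_d)$ is not all of $\F_p$. For $y \in \F_p$ put
$$ \rho(y) = \frac{|(H+y)\setminus H|}{|H|}. $$
Then $\rho(-y) = \rho(y)$ and $\rho(y+y') \leq \rho(y)+\rho(y')$. Let $H_i$ be the cube obtained by omitting $a_i$. Since $H_i + a_i \subset H \cap (H+a_i)$, Theorem~\ref{thm:GMR} gives
$$ \sum_{i=1}^d \rho(a_i) \leq \sum_{i=1}^d \left(1-\frac{|H_i|}{|H|}\right) \leq \sum_{i=1}^d \log\frac{|H|}{|H_i|} \leq \log|H| \leq \log p. $$
Hence the set $A$ of those $a_i$ ($1 \leq i \leq d$) with $\rho(a_i) \leq 2(\log p)/d$ has at least $d/2$ elements.

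Apply Theorem~\ref{thm:SV} to $A$, with $k = \lfloor dp^{-\gamma}\rfloor$ and $r = \lceil 1/\gamma\rceil$. Its hypotheses hold for large $p$, and $k^*A \neq \F_p$ because $a_0+k^*A \subset H$. So $k^*A$ contains a proper GAP of some rank $r' \leq r$ and of size $\gg_{\gamma} k^{r'+1}$. Its longest side is an arithmetic progression with difference $a \neq 0$ and with $N+1$ terms, where $k^{1+1/r'} \ll_{\gamma} N < p$. Since $|H| \gg_{\gamma} k^{r'+1}$ and $r'+2+1/r' \geq 4$, we have
\begin{equation}\label{eq:NH}
N|H| \gg_{\gamma} \max(k^4,k|H|) \gg p^{-4\gamma}\max(d^4,d|H|).
\end{equation}
For $1 \leq n \leq N$, the element $na$ is a difference of two elements of $k^*A$, so that $\rho(na) \leq 4p^{-\gamma}\log p$.

Choose $u \in H$ and $m,n \in \{1,\cdots,N\}$ uniformly and independently, and set
$$ X = \frac{u/a+m}{n}, \qquad Y = an. $$
Then $Y(X+j) = u + (m+jn)a$, and $\rho((m+jn)a) \leq 4(j+1)p^{-\gamma}\log p$. This proves (i).

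For (ii) we follow the Fourier-analytic treatment of unions of intervals by Shao~\cite{Sha15}. Let $\mu,\kappa,\nu$ be the distributions of $u/a$, $m$ and $X$, and write $\widehat{\mu}(s) = \sum_x \mu(x)e^{2\pi i sx/p}$. Then
$$ \widehat{\nu}(s) = \frac1N\sum_{n=1}^N \widehat{\mu}(s/n)\,\widehat{\kappa}(s/n). $$
Fix $s \neq 0$. Represent $s/n$ by an integer $\xi$ with $|\xi| < p/2$, and put $v = n\xi$. Then $v \equiv s \pmod p$, $0 < |v| < p^2$, and
$$ |\widehat{\kappa}(s/n)| \leq \min\left(1,\frac{p}{N|\xi|}\right) \leq \min\left(1,\frac{p}{|v|}\right). $$
By the divisor bound, each $v$ arises from $O_{\gamma}(p^{\gamma})$ values of $n$. Hence $\sum_n|\widehat{\kappa}(s/n)|^2 \ll_{\gamma} p^{\gamma}$. The Cauchy--Schwarz inequality and Parseval's identity now give
$$ \sum_x \nu(x)^2 = \frac1p\sum_s|\widehat{\nu}(s)|^2 \ll_{\gamma} \frac1p + \frac{p^{\gamma}}{pN^2}\sum_{n=1}^N\sum_s|\widehat{\mu}(s/n)|^2 = \frac1p + \frac{p^{\gamma}}{N|H|}. $$
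Since $\Prob(X \in \cX)^2 \leq |\cX|\sum_x\nu(x)^2$, part (ii) follows from~\eqref{eq:NH}.
\end{proof}

\begin{proposition}[Translates of subgroups, on average over $p$]\label{prop:moment}
Let $0 < \eta \leq 1/20$, let $P$ be an integer that is sufficiently large in terms of $\eta$, and let $2 \leq \ell \leq 2P$ be an integer. Put $L = \min(\ell,\lceil P^{\eta}\rceil)$, and let $h_0$ be the least integer with $L^{h_0} \geq P^{2/3}$. Let $c_1,\cdots,c_{h_0}$ be distinct non-zero integers with $|c_j| \leq P^{1/2}$. For a prime $p \equiv 1 \pmod{\ell}$, set
$$ R_p = \#\{x \in \F_p \colon 1+c_jx \in G_{\ell} \text{ for all } 1 \leq j \leq h_0\}. $$
Then
$$ \sum_{\substack{P < p \leq 2P \\ p \equiv 1 \ (\mathrm{mod}\ \ell)}} R_p^3 \ll_{\eta} \frac{P^{2+11\eta}}{\ell}. $$
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $\eta$. Put $T = P/\ell$. The sum has at most $2T$ terms, so the primes with $R_p < P^{1/3+2\eta}$ make an acceptable contribution. Fix $R \geq P^{1/3+2\eta}$, and let $\cP$ be the set of primes in the sum with $R_p \geq R$. By a dyadic decomposition, it suffices to prove that
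\begin{equation}\label{eq:goal}
|\cP| \ll P^{10\eta}T^2R^{-3}.
\end{equation}
We may assume that $\cP$ is non-empty. For $p \in \cP$ we write $t = (p-1)/\ell$. The $c_j$ are distinct and non-zero modulo $p$. We have $T \leq t \leq 2T$ and $R \leq |G_{\ell}| = t$, and in particular $T \geq P^{1/3}$.

Let $n = L^h$ be the least power of $L$ with $n \geq P^{2\eta}T/R$. Then $1 \leq h \leq h_0 \ll \log P$, and
\begin{equation}\label{eq:n}
P^{2\eta}/2 \leq n \leq 2P^{3\eta}T/R \leq P^{2/3+\eta}.
\end{equation}
Only $c_1,\cdots,c_h$ will be used. Set
$$ E = \{0,\cdots,L-1\}^h, \qquad D = hn, \qquad M = \lfloor n/4\rfloor. $$

\medskip\noindent\emph{Step 1: an auxiliary polynomial over $\Z$.}
Write $y = (y_1,\cdots,y_h)$ and $\Lambda(x) = \prod_{j \leq h}(1+c_jx)$. Consider the derivation
$$ \partial = \Lambda(x)\Big(\ell\frac{\partial}{\partial x} - \sum_{j=1}^h \frac{c_jy_j}{1+c_jx}\frac{\partial}{\partial y_j}\Big) $$
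of $\Z[x,y]$, which does not depend on $p$. It maps each $\Z[x]y^e$ to itself, and raises the degree in $x$ by less than $h$. Let $\|g\|$ be the sum of the absolute values of the coefficients of $g$. If $g$ involves only monomials $x^iy^e$ with $i < 2D$ and $e \in E$, then
$$ \|\partial g\| \leq (2D\ell + hL)P^h\|g\| \leq P^{h+3}\|g\|. $$

We look for a non-zero polynomial
$$ f = \sum_{0 \leq i < D}\ \sum_{e \in E} f_{i,e}\,x^iy^e \in \Z[x,y] $$
such that
\begin{equation}\label{eq:vanish}
(\partial^mf)(x,1,\cdots,1) = 0 \quad \text{in } \Z[x] \qquad (0 \leq m < M).
\end{equation}
This is a system of at most $M(D+hM) \leq nD/2$ linear equations in $nD$ unknowns, with integer coefficients bounded by $P^{(h+3)M}$. By Siegel's lemma it has a non-zero integer solution with $|f_{i,e}| \leq nDP^{(h+3)M}$. We may assume that the $f_{i,e}$ have no common factor. Then
\begin{equation}\label{eq:size}
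\deg_x \partial^mf < 2D, \qquad \|\partial^mf\| \leq \exp\left(O(n\log^2P)\right) \qquad (0 \leq m < n).
\end{equation}

\medskip\noindent\emph{Step 2: reduction modulo $p$.}
For $p \in \cP$ and $g \in \Z[x,y]$, put
$$ g_p(x) = g\left(x,(1+c_1x)^t,\cdots,(1+c_hx)^t\right) \in \F_p[x]. $$
Since $\ell t \equiv -1 \pmod p$, the chain rule gives $(\partial g)_p = \ell\Lambda\, g_p'$.

Let $x_0$ be counted by $R_p$. Then $(1+c_jx_0)^t = 1$ for each $j$, and $\ell\Lambda(x_0) \neq 0$. By~\eqref{eq:vanish}, the polynomials $(\ell\Lambda\,d/dx)^mf_p$ with $m < M$ all vanish at $x_0$. As $M < p$, it follows that $f_p$ vanishes to order at least $M$ at $x_0$. On the other hand, $MR \geq nR/5 \geq P^{2\eta}T/5$, and so
$$ \deg f_p \leq hn + 2hLT < MR $$
for large $P$. Therefore $f_p = 0$, and hence
\begin{equation}\label{eq:modp}
(\partial^mf)_p = 0 \qquad (m \geq 0,\ p \in \cP).
\end{equation}

\medskip\noindent\emph{Step 3: the curves $\Gamma_p$.}
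Let $N = 2Dn-1$, and let $\iota \colon \mathbb{A}^{h+1} \to \PP^N$ be given by the monomials $x^iy^e$ with $i < 2D$ and $e \in E$. These include $1,x,y_1,\cdots,y_h$. So $\iota$ is a closed embedding into the chart $X_0 \neq 0$, where $X_0$ is the coordinate of the monomial $1$. By~\eqref{eq:size}, we may regard
$$ \mathcal{F} = \{\partial^mf \colon 0 \leq m < n\} $$
as a set of linear forms on $\PP^N$. For $p \in \cP$, let $\Gamma_p$ be the closure over $\overline{\F}_p$ of the image of
$$ x \mapsto \iota\left(x,(1+c_1x)^t,\cdots,(1+c_hx)^t\right). $$
By~\eqref{eq:modp}, every form in $\mathcal{F}$ vanishes on $\Gamma_p$.

Since $f$ is non-zero modulo $p$ and $f_p = 0$, Proposition~\ref{prop:indep} forces $2hn^2 > T$. Thus $n_0 = \lfloor\sqrt{T/(2h)}\rfloor$ satisfies $1 \leq n_0 < n$. Apply the same proposition to a subset of $E$ of size $n_0$, with $hn_0$ in place of $D$. We find $hn_0^2 \geq T/8$ coordinates that are linearly independent on $\Gamma_p$. Hence the span of $\Gamma_p$ has dimension at least $T/8-1$.

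\medskip\noindent\emph{Step 4: the variety $V$.}
We construct an irreducible variety $V$ over $\Q$, inside the closure of $\iota(\mathbb{A}^{h+1})$, with three properties: its degree is $O(hnD)$, its points of Weil height $O(\log^2P)$ are Zariski dense, and its closure in $\PP^N_{\Z}$ contains every $\Gamma_p$.

If $L < \ell$, then $L \geq P^{\eta}$ and $h = O(1)$. We take $V$ to be the closure of $\iota(\mathbb{A}^{h+1})$. This is a Segre--Veronese variety of degree $(h+1)!(2D-1)(L-1)^h \ll nD$. The points for which $x,y_1,\cdots,y_h$ are roots of unity are dense and have height zero. The third property is clear.

If $L = \ell$, let $S$ be the surface in the variables $(x,y,z)$ defined by
\begin{equation}\label{eq:S}
\Lambda(x) \neq 0, \qquad y_j^{\ell}(1+c_jx) = 1+c_jz \quad (1 \leq j \leq h).
\end{equation}
Its coordinate ring $\mathcal{R}$ over $\Z$ is free over $\Z[x,z,\Lambda^{-1}]$, with basis $\{y^e \colon e \in E\}$. The polynomials $1+c_jz$ have distinct simple zeros, so $\mathcal{R}\otimes\CC$ is a domain by Kummer theory. The map $(x,y,z) \mapsto \iota(x,y)$ is injective on $S(\CC)$, and we let $V$ be the closure of its image.

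The degree of $V$ is the number of points of $S(\CC)$ on two generic hyperplanes. By the multihomogeneous B\'{e}zout theorem, applied to these two equations together with~\eqref{eq:S}, it is at most the coefficient of $uvw_1\cdots w_h$ in
$$ \Big(2Du+\ell\sum_{j=1}^h w_j\Big)^2\prod_{j=1}^h(u+v+\ell w_j). $$
This coefficient is $h(4D+2h-2)\ell^h \ll hnD$.

The points of $S$ at which $x$ and $z$ are roots of unity are dense. At such a point $y_j$ has Weil height at most $2\ell^{-1}\log(1+|c_j|)$, so $\iota(x,y)$ has height $O(h\log P)$.

Finally, $\mathcal{R}$ is torsion-free, so any $g \in \Z[x,y]$ that vanishes on $S(\CC)$ is zero in $\mathcal{R}$. Since $(1+c_jx)^{\ell t+1} = 1+c_jx^p$ in $\F_p[x]$, the substitution $z \mapsto x^p$, $y_j \mapsto (1+c_jx)^t$ defines a homomorphism $\mathcal{R} \to \F_p(x)$. Hence $g_p = 0$ for every such $g$, and $\Gamma_p$ lies in the closure of $V$.

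\medskip\noindent\emph{Step 5: the form $\Phi$.}
Let $E' \subset E$ be the set of exponents $e$ that occur in $f$, and write
$$ \partial^mf = \sum_{e \in E'}A_{e,m}(x)y^e. $$
The power series $u_e = \prod_j(1+c_jx)^{-e_j/\ell}$ satisfy
$$ (\ell\Lambda\,d/dx)^m(A_{e,0}u_e) = A_{e,m}u_e. $$
As $0 \leq e_j < \ell$, Kummer theory shows that the $u_e$ are linearly independent over $\CC(x)$. So the Wronskian of the functions $A_{e,0}u_e$ with respect to $\ell\Lambda\,d/dx$ is non-zero. In other words,
$$ W = \det(A_{e,m})_{e \in E',\,0 \leq m < |E'|} $$
is a non-zero element of $\Z[x]$. Let $W^*$ be $W$ divided by the greatest common divisor of its coefficients.

If $\iota(x,y)$ is a common zero of $\mathcal{F}$ over $\overline{\Q}$, then the vector $(y^e)_{e \in E'}$ lies in the kernel of this matrix. Hence $W^*(x)y_1\cdots y_h = 0$. Let $\Phi$ be $X_0$ times the homogenization of $W^*(x)y_1\cdots y_h$. Then $\Phi$ vanishes at every common zero of $\mathcal{F}$ in $V(\overline{\Q})$. It does not vanish identically on any $\Gamma_p$, because $W^*$ is non-zero modulo $p$.

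\medskip
We can now apply Corollary~\ref{cor:bezout}, with $r \leq h+1$, $\sigma = T/8-1$ and $\tau \ll n\log^2P$. It gives
$$ T|\cP|\log P \ll h \cdot n\log^2P \cdot hnD \ll n^3\log^5P. $$
Together with~\eqref{eq:n}, this proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
We may assume that $\eps \leq 1/20$. By a dyadic decomposition, it suffices to treat primes $P < p \leq 2P$, where $P$ is a large integer. Implied constants may depend on $\theta$ and $\eps$. Put $\eta = \eps/20$ and $J = \lceil P^{3\eta}\rceil$.

For each $2 \leq \ell \leq 2P$, let $L$ and $h_0$ be as in Proposition~\ref{prop:moment}. A tuple $(b_0,\cdots,b_{h_0})$ of distinct integers in $[1,J]$ gives admissible values $c_j = b_j-b_0$. Let $\overline{R}_p(\ell)$ be the average of the resulting counts $R_p$ over all such tuples. By convexity and Proposition~\ref{prop:moment},
$$ \sum_{P < p \leq 2P}\ \sum_{\substack{\ell \mid p-1 \\ \ell \geq 2}}\overline{R}_p(\ell)^3 \ll P^{2+12\eta}. $$
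Hence, apart from $O(P^{1-3\eta})$ exceptions, the primes $P < p \leq 2P$ satisfy
\begin{equation}\label{eq:good}
\overline{R}_p(\ell) \leq P^{1/3+5\eta} \qquad \text{for all } \ell \mid p-1,\ \ell \geq 2.
\end{equation}

Fix such a prime $p$ and a divisor $\ell \geq 2$ of $p-1$, and put $\beta = L^{-\theta}$. Let $\cX$ be the set of $x \in \F_p$ for which some coset of $G_{\ell}$ contains at least $(\beta+P^{-\eta})J$ of the elements $x+1,\cdots,x+J$. Let $x \in \cX$. Since $P^{-\eta}J \geq h_0$, a proportion at least $\beta^{h_0+1}$ of the tuples have all the elements $x+b_j$ in that coset. For such a tuple,
$$ 1+\frac{c_j}{x+b_0} = \frac{x+b_j}{x+b_0} \in G_{\ell} \qquad (1 \leq j \leq h_0), $$
so $1/(x+b_0)$ is counted by $R_p$. Therefore $\beta^{h_0+1}|\cX| \leq \overline{R}_p(\ell)$. As $L^{h_0+1} \leq L^2P^{2/3}$ and $\theta \leq 1/2$, it follows from~\eqref{eq:good} that
$$ |\cX| \ll P^{1/3+2\theta/3+6\eta}. $$

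Now let $H$ be a Hilbert cube of dimension $d \geq p^{1/12+\theta/6+\eps}$, and take $(X,Y)$ from Proposition~\ref{prop:cube} with $\gamma = 6\eta$. Since $d^4 \geq P^{1/3+2\theta/3+80\eta}$, part (ii) gives
$$ \Prob(X \in \cX)^2 \ll P^{-1/3+6\eta} + P^{-44\eta} \ll P^{-2\eta}. $$
Let $C$ be a coset of $G_{\ell}$. Then $Y^{-1}C$ is also a coset. Averaging part (i) over $1 \leq j \leq J$, we obtain
$$ \frac{|H \cap C|}{|H|} = \EE\,\frac{\#\{1 \leq j \leq J \colon X+j \in Y^{-1}C\}}{J} + O(P^{-\eta}) \leq \beta + O(P^{-\eta}). $$
Since $\beta \leq \ell^{-\theta}+P^{-\eta\theta}$, the theorem follows with $c = \eta\theta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps \leq 1/8$ and that $p$ is large. If $\theta(p) \geq 1/4$, the first bound follows from~\cite{AS}, or from Theorem~\ref{thm:asymp}. Suppose then that $\theta(p) < 1/4$.

Apply Theorem~\ref{thm:coset}, with $\eps/2$ in place of $\eps$, to each of the finitely many multiples $\theta$ of $\eps$ in $(0,1/2]$, and discard the exceptional primes. For a remaining prime $p$, choose such a multiple with $\theta(p)+\eps \leq \theta \leq \theta(p)+2\eps$. Let $H$ be a Hilbert cube of dimension
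$$ d > p^{1/12+\theta(p)/6+\eps} \geq p^{1/12+\theta/6+\eps/2}. $$
A non-zero element that is not a primitive root lies in $G_{\ell}$ for some prime $\ell \mid p-1$. So the number of elements of $H$ that are not primitive roots is at most
$$ 1+|H|\sum_{\substack{\ell \mid p-1 \\ \ell \text{ prime}}}(\ell^{-\theta}+p^{-c}) \leq 1+|H|\left(2^{-\eps}+O(p^{-c}\log p)\right) < |H|. $$
This proves the first assertion.

For the second assertion, it now suffices to show that for any fixed $\theta > 0$ the primes with $\theta(p) < \theta$ have positive lower density. Let $z$ be large in terms of $\theta$, and let $q$ be the product of the odd primes up to $z$. As $P \to \infty$, there are $(1+o(1))P/(\varphi(q)\log P)$ odd primes $p \leq P$ with $p \equiv 2 \pmod q$. For these primes, every odd prime factor of $p-1$ exceeds $z$.

By the Brun--Titchmarsh inequality, a given prime $z < \ell \leq P^{1/2}$ divides $p-1$ for a proportion $O(1/\ell)$ of them, with an absolute implied constant once $P$ is large. Hence the average over these $p$ of the sum of $\ell^{-\theta}$ over odd primes $\ell \mid p-1$ is
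$$ \ll \sum_{\ell > z}\ell^{-1-\theta}+P^{-\theta/2}. $$
This average is less than $(1-2^{-\theta})/2$ when $z$ and $P$ are large. By Markov's inequality, the sum is less than $1-2^{-\theta}$ for at least half of these $p$, and each such $p$ has $\theta(p) < \theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:asymp}}

Here we use Proposition~\ref{prop:cube} again, with the Weil bound in place of Proposition~\ref{prop:moment}. We may assume that $\eps \leq 1/8$ and that $p$ is large in terms of $\eps$. Set
$$ \gamma = \eps/10, \qquad J = \lceil p^{\gamma/2}\rceil, \qquad r = \lceil 1/\gamma\rceil, \qquad \delta = \gamma/(2r), $$
and take $(X,Y)$ from Proposition~\ref{prop:cube}. For a non-trivial character $\chi$, let
$$ \cX = \Big\{x \in \F_p \colon \Big|\sum_{j=1}^J\chi(x+j)\Big| \geq p^{-\delta}J\Big\}. $$
Since $J^r \geq p^{1/2}$, Theorem~\ref{thm:Weil} gives $|\cX| \ll_{\eps} p^{1/2+\gamma}$. By hypothesis $\max(d^4,d|H|) \geq p^{1/2+10\gamma}$, so Proposition~\ref{prop:cube}(ii) gives $\Prob(X \in \cX) \ll_{\eps} p^{-2\gamma}$. Averaging Proposition~\ref{prop:cube}(i) over $1 \leq j \leq J$, we conclude that
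$$ \frac{1}{|H|}\sum_{u \in H}\chi(u) = \EE\Big(\frac{\chi(Y)}{J}\sum_{j=1}^J\chi(X+j)\Big)+O(p^{-\gamma/2}\log p) \ll_{\eps} p^{-\delta}. $$

The indicator function of the primitive roots is
$$ \frac{\varphi(p-1)}{p-1}\sum_{\chi \ (\mathrm{mod}\ p)}\frac{\mu(\ord\chi)}{\varphi(\ord\chi)}\chi, $$
where $\mu$ is the M\"{o}bius function; see~\cite{DES13}. Sum this over $H$. Inside the sum over characters, the trivial character contributes $|H|+O(1)$. The other characters contribute $O_{\eps}(p^{-\delta/2}|H|)$ in total, because the sum of the absolute values of their coefficients is at most the number of divisors of $p-1$. Since $|H| \geq d \geq p^{\eps}$, the theorem follows with $c = \delta/2$.

\end{document}
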